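\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The exact form of the square root law over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the sums of the non-trivial additive characters of $R^2$ over the hyperbola $H=\{xy=1\}$, where $R$ is a finite ring, possibly non-commutative. Iosevich, Murphy and Pakianathan proved that, among rings of odd order, uniform square root cancellation in these sums singles out the fields, up to finitely many exceptions. We compute the largest of these sums exactly, for every finite ring, in terms of classical Kloosterman sums over fields. It follows that over any ring other than a field some sum has modulus at least $|H|^{3/4}$, and that neither the exponent nor the constant can be improved.

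We also list all rings with a sum that has no cancellation, show that the square root law in $L^p$ mean characterizes fields among large rings of odd order precisely when $p>4$, and prove the three-quarters bound for the graph of every polynomial.
\end{abstract}

\maketitle

\section{Introduction}

A sum of $N$ oscillating terms of modulus one is said to obey the square root law if it is $O(\sqrt N)$. The model for this paper is the Kloosterman sum over the field $\F_q$. Fix a non-trivial additive character $e$ of $\F_q$ and put
\[
K(\alpha)=\sum_{x\in\F_q^*}e(x+\alpha x^{-1}),\qquad M_q=\max_{\alpha\in\F_q^*}|K(\alpha)|.
\]
The number $M_q$ does not depend on $e$, and Weil \cite{Weil} proved that $M_q\le 2\sqrt q$. Iosevich, Murphy and Pakianathan \cite{IMP} asked what becomes of this bound over other finite rings, and introduced the following quantity. All our rings are associative and have an identity.

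\begin{definition}
The \emph{Kloosterman--Salem number} of a finite ring $R$ is
\[
C_R=|R^*|^{-1/2}\max_{(\chi,\psi)\ne(1,1)}\Big|\sum_{x\in R^*}\chi(x)\psi(x^{-1})\Big|,
\]
where $\chi,\psi$ are additive characters of $R$. The hyperbolas $H_i=\{(x,y)\in R_i^2:xy=1\}$ over a sequence of rings are \emph{purely Salem} if $C_{R_i}=O(1)$, and \emph{Salem} if $C_{R_i}=O_\epsilon(|R_i^*|^\epsilon)$ for every $\epsilon>0$.
\end{definition}

The main theorem of \cite{IMP} says that if the $R_i$ have odd orders tending to infinity and the hyperbolas are purely Salem, then $R_i$ is eventually a field. Its proof rests on explicit lower bounds for $C_R$. For example, it gives $C_R\ge|R|^{1/4}$ for local rings that are not fields, and $C_R\ge\frac12|R|^{1/6}$ for $3\times3$ matrix rings. Kingsbury-Neuschotz proved finiteness theorems of the same kind for the paraboloid \cite{KN1} and for averages over hyperplanes \cite{KN2}. The sums themselves have been studied by Nica \cite{Nica} over commutative Frobenius rings, by Erd\'elyi and T\'oth \cite{ET} over $\Mat_n(\F_q)$, and by Erd\'elyi, T\'oth and Z\'abr\'adi \cite{ETZ} for matrices modulo prime powers.

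Our first result is the optimal form of the theorem of \cite{IMP}, for rings of any order. Recall that a finite Boolean ring is a product of copies of $\F_2$.

\begin{theorem}\label{sharp}
Let $R$ be a finite ring which is not a field. Then $C_R\ge|R^*|^{1/4}$, with equality only for Boolean rings. More precisely:
\begin{enumerate}
\item If $\F_2$ is not a quotient of $R$, for instance if $|R|$ is odd, then $C_R>|R|^{1/4}$.
\item If $\F_2$ is a quotient of $R$, then $C_R=|R^*|^{1/2}$, and $R$ is the product of a Boolean ring and a ring of order at most $C_R^6$. (Either factor may be absent.)
\end{enumerate}
These bounds are best possible: $C_R/|R|^{1/4}\to1$ for $R=\Mat_2(\F_q)$ as $q\to\infty$, and $|R|=C_R^6$ for every power of the ring of upper triangular $2\times2$ matrices over $\F_2$.
\end{theorem}

\begin{corollary}\label{salem}
For a sequence of finite rings $R_i$ the following are equivalent.
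\begin{enumerate}
\item The hyperbolas are purely Salem.
\item The hyperbolas are Salem.
\item For some $\theta<3/4$, the non-trivial character sums over $H_i$ are $O(|H_i|^\theta)$.
\item Each $R_i$ is a field, or the product of a Boolean ring and a ring of bounded order.
\end{enumerate}
\end{corollary}

Theorem \ref{sharp} comes from our main result, an exact formula for $C_R$. For a prime power $q$, define polynomials $t_n(x)$ by
\begin{equation}\label{tdef}
t_0(x)=1,\qquad t_1(x)=\frac{x}{q-1},\qquad t_n(x)=\frac{x\,t_{n-1}(x)+q\,t_{n-2}(x)}{q^n-1}.
\end{equation}
Put $m_1(q)=t_1(M_q)$, and for $n\ge2$ put
\[
d_n(q)=\frac{q^n-q^{n-1}+1}{(q^n-1)(q^{n-1}-1)},\qquad m_n(q)=\max\{t_n(M_q),\,d_n(q)\}.
\]

\begin{theorem}\label{formula}
Let $R$ be any finite ring, let $J$ be its Jacobson radical, and write $R/J\cong\prod_{i=1}^k\Mat_{n_i}(\F_{q_i})$. Then
\[
C_R=\sqrt{|R^*|}\;\max_{1\le i\le k}m_{n_i}(q_i).
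\]
In particular $C_R=|J|^{1/2}C_{R/J}$. Moreover, $m_2(q)=t_2(M_q)$ for all $q$, while $m_n(q)=d_n(q)$ if $n=3$ and $q\ge8$, if $n=4$ and $q\ge4$, or if $n\ge5$.
\end{theorem}

The new content of Theorem \ref{formula} is the upper bound. The inequality $C_R\ge|J|^{1/2}C_{R/J}$ and the behavior of $C_R$ under products are in \cite{IMP}. The two matrix sums that give $t_n$ and $d_n$ were evaluated in \cite{ET}, and the one that gives $d_2$ already in \cite{IMP}. Erd\'elyi and T\'oth also bound every non-trivial sum over $\Mat_n(\F_q)$ by $2q^{n^2-n+1}$. We show that one of their two sums is always the largest, and that a radical never produces a larger normalized sum.

One may ask, as is done in \cite{KN1}, what happens if a few frequencies are allowed to violate the square root law. Following Fraser \cite{Fraser}, we replace the maximum by an average:
\[
C_R(p)=|R^*|^{-1/2}\Big(\frac1{|R|^2}\sum_{(\chi,\psi)\ne(1,1)}\Big|\sum_{x\in R^*}\chi(x)\psi(x^{-1})\Big|^p\Big)^{1/p}.
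\]

\begin{theorem}\label{average}
If $4<p<\infty$ and $R$ is a finite ring which is not a field, then
\[
C_R(p)\ge\tfrac13\,|R^*|^{\frac89\left(\frac14-\frac1p\right)}.
\]
Hence $C_{R_i}(p)=O(1)$ is equivalent to the conditions of Corollary \ref{salem}. This equivalence fails for $1\le p\le4$, since $C_{\F_q\times\F_q}(p)$ is then bounded.
\end{theorem}

Thus the range of $p$ is optimal. We do not determine the best exponent for finite $p$, but the rings $\F_q\times\F_q$ show that $\frac89$ cannot be replaced by a number larger than $1$.

The exponent $3/4$ is not special to the hyperbola. Kingsbury-Neuschotz \cite{KN1} showed that if the graph of a fixed integer polynomial obeys the square root law over a large ring, then that ring is a field or a matrix ring of small dimension. He excluded the matrix rings for the paraboloid, and expected that they could be excluded much more generally. They can always be excluded.

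\begin{theorem}\label{poly}
Let $R$ be a finite ring which is not a field. Let $f$ be a polynomial in $s$ non-commuting variables with coefficients in the center of $R$, and let $\Gamma\subset R^{s+1}$ be its graph. Then some non-trivial character $\chi$ of $R^{s+1}$ satisfies
\[
\Big|\sum_{x\in\Gamma}\chi(x)\Big|\ge|\Gamma|^{3/4}.
\]
For $f=X_1^2+\dots+X_s^2$ and $R=\F_q\times\F_q$ with $q$ odd, no non-trivial sum is larger than this.
\end{theorem}

\subsection{Consequences for graphs}
The \emph{hyperbola graph} of $R$ is the Cayley graph of $(R^2,+)$ with respect to $H$. A ring is \emph{extremal} if $C_R=\sqrt{|R^*|}$. In \cite{IMP} the extremal fields are found, and it is shown that extremality passes from a factor to a product and from $R/J$ to $R$. We complete the classification.

\begin{theorem}\label{graph}
Let $R$ be a finite ring.
\begin{itemize}
\item $R$ is extremal if and only if it has a quotient isomorphic to $\F_2$, $\F_3$, $\F_4$ or $\Mat_2(\F_2)$. In this case the hyperbola graph is disconnected.
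\item Otherwise the graph is connected, and its non-trivial eigenvalues have modulus at most $\cos(\pi/5)|R^*|$. The constant is attained for $R=\F_5$.
\item If the graph is a connected Ramanujan graph, then $R$ is a field.
\item If $|R|$ is odd, then $C_R\le\sqrt5$ if and only if $R$ is a field or $\F_3\times\F_3$.
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{formula}}

\subsection{Basic setup}
We write $\E$ for the average over a finite set, and all probabilities are uniform. Put
\[
\kappa(\chi,\psi)=\E_{x\in R^*}\chi(x)\psi(x^{-1}),\qquad
\beta(R)=\max_{(\chi,\psi)\ne(1,1)}|\kappa(\chi,\psi)|=\frac{C_R}{\sqrt{|R^*|}}.
\]
When $F=\F_q$ is fixed, we write $M,t_n,d_n,m_n$ for $M_q,t_n(M_q),d_n(q),m_n(q)$. The sums $K(\alpha)$ are real, and
\begin{equation}\label{fields}
\sum_{\alpha\ne0}K(\alpha)^2=q^2-q-1,\qquad 1\le M\le\min(q-1,2\sqrt q),\qquad M^2\ge2(q-1)\ \text{ if } q\ge3.
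\end{equation}
The identity is Plancherel's, and it gives $M\ge1$. The last inequality follows from Kloosterman's fourth moment computation; see \cite[Theorem 1.3 and Section 3]{IMP}. A sum over $F$ with exactly one trivial character equals $-1$, so $\beta(F)=t_1$. For $q\le4$, inversion on $F^*$ is the restriction of an additive map, so $M=q-1$ and $t_1=1$.

\subsection{Structure of finite rings}\label{structure}
By the Wedderburn theorems, $R/J=S_1\times\dots\times S_k$, where each $S_i$ is a matrix ring over a finite field. The ideal $J$ is nilpotent, and an element is a unit if and only if it is a unit modulo $J$. Hence $|R^*|=|J|\prod|S_i^*|$, and pulling back characters from $R/I$, for an ideal $I\subset J$, does not change $\kappa$. The number $g_n=|GL_n(\F_q)|$ satisfies
\begin{equation}\label{density}
g_n=q^{n-1}(q^n-1)g_{n-1},\qquad
\frac{g_n}{q^{n^2}}=\prod_{j=1}^n(1-q^{-j})\ge\begin{cases}1/4&\text{if }q=2,\\ 1/2&\text{if }q\ge3.\end{cases}
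\end{equation}
It follows that $|S|<|S^*|^2$ for every finite simple ring $S\ne\F_2$.

If $R$ is not a field, then after reordering the factors we are in one of three cases:
\begin{itemize}
\item[(A)] $S_1=\Mat_n(\F_q)$ with $n\ge2$;
\item[(B)] all the $S_i$ are fields, $k\ge2$, and $|S_1|\le|S_2|$;
\item[(C)] $k=1$, $S_1$ is a field, and $|S_1|\le|J|$.
\end{itemize}
In the last case we used that $J/J^2$ is a non-zero vector space over $S_1$.

\subsection{Some inequalities}
We collect here the numerical facts needed for matrix rings. Put
\[
D_n=(q^n-1)d_n=q-1+\frac{q}{q^{n-1}-1},
\]
and note that $d_n\le1/(q^{n-1}-1)$. From \eqref{tdef} we get
\[
t_2=\frac{M^2+q^2-q}{(q-1)(q^2-1)}\ge d_2,\qquad
t_3=\frac{M^3/(q-1)+q(q+2)M}{(q^2-1)(q^3-1)}.
\]
Using $M\le q-1$ in \eqref{tdef} gives, in turn,
\begin{equation}\label{crude}
t_2\le\frac{2q-1}{q^2-1}\le\frac2q,\qquad t_3<\frac{q+2}{q^3-1},\qquad t_4<\frac3{q^4-1}.
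\end{equation}
We also need the following exact values.
\begin{equation}\label{table}
\begin{array}{c|ccc}
q&t_2&t_3&t_4\\ \hline
2&1&3/7&17/105\\
3&5/8&17/104&229/8320\\
4&7/15&3/35&223/26775
\end{array}
\end{equation}

\begin{lemma}\label{numbers}
The following inequalities hold.
\begin{itemize}
\item[(a)] $t_n\le d_n$ if $n=3$ and $q\ge8$, if $n=4$ and $q\ge4$, or if $n\ge5$.
\item[(b)] $Mm_{n-1}+qm_{n-2}\le D_n$ for $n\ge5$.
\item[(c)] $(q^{n-2}-1)m_{n-1}\le D_n$ for $n\ge3$.
\item[(d)] $(2q-1)m_2\le(q^3-1)m_3$ and $1+q^2/(q^2-1)\le(q^4-1)m_4$.
\item[(e)] If $q\ge3$, then $g_2t_2\ge q^3$, $g_3t_3\ge q^6$ and $g_4t_4\ge q^{12}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) and (b). For $n=3$ we need $M^3/(q-1)+q(q+2)M\le q^3-q^2+1$. If $q\ge9$, then $M\le2q/3$, and the left side is at most $\frac23q^3+\frac53q^2\le q^3-q^2$. If $q=8$, then $M$ is an integer, so $M\le5$, and $125/7+400<449$. The case $n=4$ follows from \eqref{crude}.

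By \eqref{crude} and \eqref{table} we now have $m_4\le1/3$ for all $q$, and $m_3\le1/3$ for $q\ge3$. Whenever $m_{n-1},m_{n-2}\le1/3$, the left side of (b) is at most $(2q-1)/3\le q-1$. For $(n,q)=(5,2)$ it is $107/105<17/15=D_5$. Since (b) for a given $n$ implies $t_n\le d_n\le1/3$, both claims follow by induction.

(c) If $m_{n-1}=d_{n-1}$, the left side is at most $1$. By (a), the following checks cover the other cases. For $n=3$, we have $(q-1)t_2\le q-1$. For $n=4$, we have $(q^2-1)t_3<2$ if $q\ge3$, and $3t_3=9/7=D_4$ if $q=2$. For $n=5$, we have $26t_4<1$ if $q=3$, and $7t_4=17/15=D_5$ if $q=2$.

(d) If $q\ge5$, then $(2q-1)t_2<4\le D_3$. If $q\le4$, then $(q^3-1)t_3=(q-1)t_2+q\ge(2q-1)t_2$. In the second inequality the left side is less than $3$, which suffices for $q\ge4$. For $q=2$ and $q=3$ we have $7/3<17/7=15t_4$ and $17/8<229/104=80t_4$, respectively.

(e) Since $M^2\ge q$, we have $g_2t_2=q(M^2+q^2-q)\ge q^3$. Next, $g_3t_3\ge q^4(q-1)(q+2)\ge q^6$. Finally, $g_4t_4=q^3Mg_3t_3+q^6(q^3-1)g_2t_2\ge q^{12}$.
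\end{proof}

\subsection{Kloosterman sums in matrix rings}

\begin{proposition}\label{matrix}
For all $n\ge1$ and all $q$, we have $\beta(\Mat_n(\F_q))=m_n(q)$.
\end{proposition}

It is convenient to avoid bases. Let $V,W$ be $n$-dimensional spaces over $F$, and let $A\colon W\to V$ and $B\colon V\to W$ be linear. Put
\[
\Phi(X)=\Tr(AX)+\Tr(X^{-1}B),\qquad \kappa(A,B)=\E_X\,e(\Phi(X)),
\]
where $X$ runs over the isomorphisms $V\to W$. Then $\kappa(A,B)=\kappa(B,A)$, and $\beta(\Mat_n(F))$ is the maximum of $|\kappa(A,B)|$ over $(A,B)\ne(0,0)$. For an endomorphism $a$ we write $\kappa(a)=\kappa(I,a)$, with the value $1$ in dimension zero. If $A$ is invertible, then $\kappa(A,B)=\kappa(AB)$. In the next three lemmas, $n\ge2$.

\begin{lemma}\label{rankone}
If $A$ has rank one, then $\kappa(A,0)=-1/(q^n-1)$. If $A$ and $B$ both have rank one, then $|\kappa(A,B)|\le d_n$, with equality when $AB=0$ and $BA=0$.
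\end{lemma}

\begin{proof}
Write $A=v\xi$ with $v\in V$ and $\xi\in W^*$. The first claim holds because $\Tr(AX)=\xi(Xv)$ and $Xv$ is uniform on $W\setminus\{0\}$. Now let $B=w\eta$ with $w\in W$ and $\eta\in V^*$. The pair $(Xv,X^{-1}w)$ takes each value $(\lambda w,\lambda^{-1}v)$ with probability $1/(q^n-1)$. It takes each value in $(W\setminus Fw)\times(V\setminus Fv)$ with probability $1/((q^n-1)(q^n-q))$. Therefore
\[
(q^n-1)\kappa(A,B)=\sum_{\lambda\in F^*}e\big(\lambda\xi(w)+\lambda^{-1}\eta(v)\big)+\frac{q^2}{q^n-q}\,\mathbf 1_{\xi(w)=\eta(v)=0},
\]
and the second claim follows.
\end{proof}

For higher rank we average over a unipotent subgroup, a device also used in \cite{ET}. Fix a non-zero $v\in V$. If $\xi\in V^*$ and $\xi(v)=0$, then
\[
\Phi\big(X(I+v\xi)\big)=\Phi(X)+\xi(AXv-X^{-1}Bv).
\]
Averaging over $\xi$ gives
\begin{equation}\label{restrict}
\kappa(A,B)=\E_X\,e(\Phi(X))\,\mathbf 1_{AXv-X^{-1}Bv\in Fv}.
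\end{equation}

\begin{lemma}\label{singular}
Suppose that $Bv=0$. For a line $\ell\subset W$ with $A\ell\subset Fv$, let $A_\ell,B_\ell$ be the induced maps between $W/\ell$ and $V/Fv$. Then
\[
(q^n-1)\kappa(A,B)=(q-1)\sum_{A\ell=0}\kappa(A_\ell,B_\ell)-\sum_{A\ell=Fv}\kappa(A_\ell,B_\ell).
\]
\end{lemma}

\begin{proof}
In \eqref{restrict}, condition on $w=Xv$. We must have $Aw=\lambda v$ for some $\lambda\in F$. With $\ell=Fw$, the induced isomorphism $V/Fv\to W/\ell$ is uniform, and $\Phi(X)$ is $\lambda$ plus the phase of this isomorphism for $(A_\ell,B_\ell)$. The sum of $e(\lambda)$ over $w\in\ell\setminus\{0\}$ is $q-1$ if $A\ell=0$, and $-1$ otherwise.
\end{proof}

\begin{lemma}\label{eigen}
Suppose that $a\in GL(V)$ and $av=\alpha v$. Then
\[
(q^n-1)\kappa(a)=K(\alpha)\kappa(a_{V/Fv})+q\,\E_U\,c_U\,\kappa(a_{V/U}),
\]
where $U$ runs over all planes containing $v$. The term of $U$ is read as zero unless $aU=U$. The coefficients satisfy $|c_U|\le1$, and $c_U=1$ if $a=\alpha I$.
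\end{lemma}

\begin{proof}
The condition in \eqref{restrict} reads $Xv-\alpha X^{-1}v\in Fv$. It holds if $Xv=\lambda v$. In that case $\Phi(X)$ is $\lambda+\alpha/\lambda$ plus the phase on $V/Fv$, which gives the first term.

If $w=Xv\notin Fv$, the condition is $Xw\in\alpha v+Fw$. This says that $X$ preserves $U=\langle v,w\rangle$ and has determinant $-\alpha$ on it. A given plane $U$ arises in this way with probability
\[
\frac{q^2-q}{q^n-1}\cdot\frac q{q^n-q}=\frac{q}{q^n-1}\cdot\frac{q-1}{q^{n-1}-1},
\]
and the last factor is the reciprocal of the number of planes containing $v$. Condition on this event, and write $X^{-1}=\left(\begin{smallmatrix}Y_1&Z\\0&Y_2\end{smallmatrix}\right)$ and $a=(a_{ij})$ in blocks adapted to $U$. Then $Y_1,Y_2,Z$ are independent, $Y_2$ is uniform on $GL_{n-2}(F)$, $Z$ is a uniform matrix, and
\[
\Phi(X)=\Tr(Y_1^{-1}+Y_1a_{11})+\Tr(Za_{21})+\Tr(Y_2^{-1}+Y_2a_{22}).
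\]
The average over $Z$ vanishes unless $a_{21}=0$. The average over $Y_2$ is then $\kappa(a_{V/U})$, and we let $c_U$ be the average over $Y_1$. Finally, $\Tr Y_1^{-1}=\Tr Y_1/\det Y_1=-\alpha\Tr Y_1$, so $c_U=1$ for scalar $a$.
\end{proof}

For scalar $a$ we recover the recursion of \cite[Theorem 1.4]{ET}, namely $\kappa(\alpha I)=t_n(K(\alpha))$. The polynomial $t_n(x)$ has non-negative coefficients and is even or odd, so
\begin{equation}\label{scalar}
|\kappa(\alpha I)|=t_n(|K(\alpha)|).
\end{equation}

\begin{proof}[Proof of Proposition \ref{matrix}]
The lower bound follows from Lemma \ref{rankone} and \eqref{scalar}. We prove by induction on $n$ that $|\kappa(A,B)|\le m_n$ for $(A,B)\ne(0,0)$, and also that $|\kappa(a)|\le t_n$ if $a$ is invertible and $n\le4$. The case $n=1$ is known. Let $n\ge2$. By symmetry we may assume that the ranks $r$ of $A$ and $s$ of $B$ satisfy $r\ge s$, and by Lemma \ref{rankone} that $r\ge2$. If $s=n$, put $a=AB$.

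\smallskip
\emph{Case 1: $s<n$.} Apply Lemma \ref{singular} with $v\in\ker B$, chosen outside $\im A$ if possible. Each $A_\ell$ has rank at least $r-1\ge1$. There are $(q^{n-r}-1)/(q-1)$ lines with $A\ell=0$. There are $q^{n-r}$ lines with $A\ell=Fv$ if $v\in\im A$, and none otherwise. Thus
\[
(q^n-1)|\kappa(A,B)|\le\big(q^{n-r}-1+q^{n-r}\mathbf 1_{v\in\im A}\big)m_{n-1}.
\]
If $r\ge3$ or $v\notin\im A$, then $n\ge3$ and the bracket is at most $q^{n-2}-1$, so Lemma \ref{numbers}(c) applies. Otherwise $r=2$ and $\ker B\subset\im A$, so $n\le s+2\le4$. For $n=2$ the right side is $m_1\le1\le D_2$. For $n=3$ we use Lemma \ref{numbers}(d).

There remains $n=4$, $r=s=2$, $\ker B=\im A$. We may also assume that $\ker A=\im B$, since otherwise we can exchange $A$ and $B$. Call a pair with these two equalities \emph{exact}. For an exact pair of ranks $(r,s)$, a line with $A\ell=0$ gives a pair of ranks $(r-1,s-1)$, and a line with $A\ell=Fv$ gives an exact pair of ranks $(r-1,s)$. By Lemmas \ref{rankone} and \ref{singular}, an exact pair of ranks $(2,1)$ satisfies
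\[
|\kappa|\le\frac1{q^3-1}\Big(\frac{q-1}{q^2-1}+q\Big)=\frac1{q^2-1}.
\]
By symmetry, so does one of ranks $(1,2)$. For our pair we conclude that
\[
(q^4-1)|\kappa(A,B)|\le(q^2-1)d_3+\frac{q^2}{q^2-1}\le1+\frac{q^2}{q^2-1},
\]
and Lemma \ref{numbers}(d) finishes this case.

\smallskip
\emph{Case 2: $s=n$ and $a$ has an eigenvalue in $F$.} For $n\le4$, Lemma \ref{eigen} gives
\[
(q^n-1)|\kappa(a)|\le Mt_{n-1}+qt_{n-2}=(q^n-1)t_n.
\]
For $n\ge5$ it gives the bound $Mm_{n-1}+qm_{n-2}$, and Lemma \ref{numbers}(b) applies.

\smallskip
\emph{Case 3: $s=n$ and $a$ has no eigenvalue in $F$.} By Plancherel's theorem,
\[
\sum_{b\in\Mat_n(F)}|g_n\kappa(b)|^2=q^{n^2}g_n.
\]
Since $\kappa$ is constant on conjugacy classes, $|g_n\kappa(a)|^2\le q^{n^2}z$, where $z$ is the order of the centralizer of $a$ in $GL_n(F)$. Every composition factor of the $F[a]$-module $V$ has dimension at least two, so $V$ is generated by $\lfloor n/2\rfloor$ vectors. A map commuting with $a$ is determined by its values on them. Hence
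\[
g_n|\kappa(a)|\le q^{(n^2+n\lfloor n/2\rfloor)/2}.
\]
For $n\ge5$ the exponent is at most $n^2-n-2$, while $g_nd_n=q^{n-1}g_{n-1}D_n\ge q^{n^2-n}/4$. So $|\kappa(a)|\le d_n$. For $n=2,3,4$ the bound is $q^3,q^6,q^{12}$, so $|\kappa(a)|\le t_n$ when $q\ge3$, by Lemma \ref{numbers}(e).

Finally let $q=2$ and $n\le4$. Fix $v\ne0$ and put $u=av\notin Fv$. By \eqref{restrict}, $|\kappa(a)|$ is at most the probability that $Xv-X^{-1}u\in Fv$. This cannot happen if $Xv\in Fu$, since then $X^{-1}u\in Fv$. Given any other value of $Xv$, the vector $X^{-1}u$ is uniform on $V\setminus Fv$. Thus $|\kappa(a)|\le2/(2^n-2)$, which is at most $t_n$ by \eqref{table}.
\end{proof}

\subsection{Rings with a radical}
We now show that the radical has no effect on $\beta$.

\begin{proposition}\label{radical}
If $R/J=S_1\times\dots\times S_k$ with the $S_i$ simple, then $\beta(R)=\max_i\beta(S_i)$.
\end{proposition}

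The proof begins with stationary phase, as in Sali\'e's treatment of prime power moduli \cite{Salie}; see also \cite{ETZ,Nica}. In a non-commutative ring the equation for the stationary points may be twisted by a field automorphism. The next lemma counts its solutions.

\begin{lemma}\label{count}
Let $\sigma$ be an automorphism of $F=\F_q$, acting entrywise on vectors and matrices, and let $A,B\in\Mat_n(F)$ be non-zero. The probability $P$ that $X\in GL_n(F)$ satisfies $\sigma(X)AX=B$ is at most $m_n$.
\end{lemma}

\begin{proof}
Let $n=1$. We may assume that $q\ge5$, since otherwise $m_1=1$. The number of solutions is at most the order of the kernel of $x\mapsto x\sigma(x)$ on $F^*$. This kernel is the same for $\sigma$ and $\sigma^{-1}$, and one of these is $x\mapsto x^r$ with $r\le\sqrt q$. So there are at most $r+1$ solutions. Now $r+1\le\sqrt{2(q-1)}$: for $q\ge9$ this follows from $r\le\sqrt q$, and for $q=5,7,8$ we have $r\le1,1,2$. By \eqref{fields}, $P\le M/(q-1)$.

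Let $n\ge2$. A solution maps $\ker B$ onto $\ker A$. If $B$ is singular, then $X\ker B$ is uniform among at least $(q^n-1)/(q-1)$ subspaces, so $P\le(q-1)/(q^n-1)<d_n$. We may therefore assume that $B$ is invertible, and then also that $A$ is. The map $Y=\sigma^{-1}\circ AX$ is uniform among the $\sigma^{-1}$-semilinear bijections of $F^n$, and the equation becomes $Y^2=T$ for the fixed map $T=\sigma^{-1}\circ A\circ\sigma^{-1}\circ B$.

Fix independent vectors $v,v'$. Given a value $Yv\notin Fv$, the vector $Y(Yv)$ is uniform among $q^n-q$ vectors. So the probability that $Yv\notin Fv$ and $Y^2v=Tv$ is at most $1/(q^n-1)$.

Now condition on one of the $q-1$ values $Yv\in Fv$. Then $Yv'$ is uniform outside $Fv$, and it lies in $\langle v,v'\rangle$ with probability $(q^2-q)/(q^n-q)$. Given one of its $q^n-q^2$ other values, $Y(Yv')$ is uniform among $q^n-q^2$ vectors. So the conditional probability that $Y^2v'=Tv'$ is at most $(q^2-q+1)/(q^n-q)$. Altogether,
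\[
(q^n-1)P\le1+\frac{(q-1)(q^2-q+1)}{q^n-q}=1+\frac{(q-2)(q^2-q)+q^2-1}{q^n-q}<D_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{radical}]
Put $b=\max_i\beta(S_i)$. Over $R/J$, each $\kappa(\chi,\psi)$ is a product of such averages over the $S_i$, so $\beta(R/J)=b$. Pulling back characters gives $\beta(R)\ge b$. This much is in \cite{IMP}. We prove that $\beta(R)\le b$ by induction on $|J|$.

Suppose that $J\ne0$, and let $I\subset J$ be a minimal non-zero two-sided ideal. As $J$ is nilpotent, $JI=IJ=0$. Let $(\chi,\psi)\ne(1,1)$. If both characters are trivial on $I$, we apply the induction hypothesis to $R/I$. Suppose that they are not. For $h\in I$ we have $(x+h)^{-1}=x^{-1}-x^{-1}hx^{-1}$. Averaging over $h$ shows that $|\kappa(\chi,\psi)|$ is at most the probability that $x\in R^*$ satisfies
\begin{equation}\label{stationary}
\chi(xhx)=\psi(h)\quad\text{for all }h\in I.
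\end{equation}
This probability is zero unless both characters are non-trivial on $I$, which we now assume.

The ideal $I$ is a simple bimodule over $R/J$. Hence just one factor $S_i=\Mat_n(\F_q)$ acts non-trivially on its left, and just one factor $S_j$ on its right. Condition \eqref{stationary} involves only the images $x_i\in S_i^*$ and $x_j\in S_j^*$ of $x$.

Suppose that $i\ne j$, and fix $x_j$. The character group of $I$ is a right $S_i$-module, hence a direct sum of copies of the space of row vectors. So the orbit of $\chi|_I$ under $S_i^*$ has at least $q^n-1$ elements. Condition \eqref{stationary} prescribes the image of $\chi|_I$ under $x_i$. Its probability is therefore at most $1/(q^n-1)\le m_n=\beta(S_i)$.

Suppose that $i=j$. We have
\[
S_i\otimes_{\mathbb Z}S_i^{\mathrm{op}}\cong\Mat_{n^2}(\F_q\otimes_{\mathbb Z}\F_q)\cong\prod_{\sigma\in\mathrm{Aut}(\F_q)}\Mat_{n^2}(\F_q).
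\]
So there is one simple bimodule for each $\sigma$, namely $\Mat_n(\F_q)$ with the action $X\cdot h\cdot X'=Xh\sigma(X')$. Identify $I$ with one of these, and write $\chi(h)=e(\Tr Ah)$ and $\psi(h)=e(\Tr Bh)$ with $A,B\ne0$. Then \eqref{stationary} becomes $\sigma(x_i)Ax_i=B$. By Lemma \ref{count}, its probability is at most $m_n=\beta(S_i)$.
\end{proof}

Theorem \ref{formula} follows from Propositions \ref{matrix} and \ref{radical}, Lemma \ref{numbers}(a), and the inequality $t_2\ge d_2$.

\section{Quantitative results}

\subsection{The optimal lower bound}
We need one lemma for each part of Theorem \ref{sharp}.

\begin{lemma}\label{simple}
If $S=\Mat_n(\F_q)$ with $n\ge2$, then $C_S>|S|^{1/4}$.
\end{lemma}

\begin{proof}
We must show that $m_n^2g_n>q^{n^2/2}$. For $q\ge3$ and $n=2,4$, this follows from Lemma \ref{numbers}(e) and $g_n<q^{n^2}$. Since $d_n>(q-1)q^{-n}$, we also have
\[
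\frac{d_n^2g_n}{q^{n^2/2}}>\frac{g_n}{q^{n^2}}\Big(1-\frac1q\Big)^2q^{(n-2)^2/2}.
\]
For $n\ge5$ the right side is at least $2^{9/2}/16>1$. For $n=3$ and $q\ge5$ it is at least $\frac34\cdot\frac{16}{25}\sqrt5>1$. The remaining pairs $(n,q)$ are $(2,2)$, $(3,2)$, $(4,2)$, $(3,3)$, $(3,4)$. By \eqref{table}, the corresponding values of $t_n^2g_n$ are at least $6$, $30$, $528$, $300$, $1333$, and those of $q^{n^2/2}$ are at most $4$, $23$, $256$, $141$, $512$.
\end{proof}

\begin{lemma}\label{boolean}
Every finite ring $R$ is the product of a Boolean ring and a ring of order at most $|R^*|^3$, where either factor may be absent.
\end{lemma}

\begin{proof}
We may assume that $R$ has no direct factor $\F_2$. Lift the identities of the $S_i$ to orthogonal idempotents $\pi_i\in R$ with sum $1$. Then $\pi_iR\pi_j\subset J$ for $i\ne j$. If $\pi_iJ=J\pi_i=0$, it follows that $\pi_i$ is central and that $S_i$ is a direct factor of $R$. So each of the $r$ indices with $S_i=\F_2$ has $\pi_iJ\ne0$ or $J\pi_i\ne0$. As $J=\bigoplus\pi_iJ=\bigoplus J\pi_i$, we get $2^r\le|J|^2$. The other factors satisfy $|S_i|<|S_i^*|^2$, so $|R|\le|J|^3\prod|S_i^*|^2\le|R^*|^3$.
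\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that no $S_i$ is $\F_2$. Since $\beta(R)\ge\beta(S_1)$,
\[
\frac{C_R^4}{|R|}\ge\frac{C_{S_1}^4}{|S_1|}\;|J|\prod_{i\ge2}\frac{|S_i^*|^2}{|S_i|},
\]
and each factor of the last product exceeds $1$. In case (A) of Section \ref{structure} we apply Lemma \ref{simple}. In the other cases $C_{S_1}^4\ge4$ by \eqref{fields}. The right side is then at least $4(1-1/|S_2|)^2>1$ in case (B), and at least $4$ in case (C). This proves (1).

If some $S_i$ is $\F_2$, then $\beta(R)=1$, and (2) follows from Lemma \ref{boolean}. In this case $C_R=|R^*|^{1/4}$ forces $|R^*|=1$, so that $R$ is Boolean.

For $R=\Mat_2(\F_q)$, Theorem \ref{formula} and Weil's bound give $C_R=t_2\sqrt{g_2}=q+O(1)$. The $r$th power of the triangular ring has $8^r$ elements and $2^r$ units, and it has $\F_2$ as a quotient but not as a direct factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{salem}]
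Clearly (1) implies (2), and (2) implies (3). If (3) holds, then Theorem \ref{sharp} bounds $|R_i^*|$ for those $R_i$ that are not fields, and Lemma \ref{boolean} gives (4). Finally, (4) implies (1) by Weil's bound and the trivial bound $C_R\le\sqrt{|R^*|}$.
\end{proof}

\subsection{The square root law on average}
Put $\mu_p(R)=C_R(p)^p$. Let
\[
\mu_p^+(R)=\mu_p(R)+|R^*|^{p/2}|R|^{-2}
\]
be the same average with the trivial pair included. For $p>4$ put $\delta=p/4-1$.

\begin{lemma}\label{moments}
Let $S=\Mat_n(\F_q)$, $N=|S^*|$ and $p>4$. Then $\mu_p^+(S)\ge N^{8\delta/9}$. If $n\ge2$, then also $\mu_p(S)\ge4^{-1-p/2}N^{8\delta/9}$.
\end{lemma}

\begin{proof}
For $S=\F_2$ the first claim is an equality. Otherwise put $y=N^\delta\ge1$ and $\rho=N/|S|$, so that $\mu_p^+=\mu_p+\rho^2y^2$. The number $N^2\mu_4^+$ counts the quadruples in $H^4$ with sum zero. As $H=-H$, the three ways of forming two opposite pairs give at least $3N^2-3N$ of them. Thus $\mu_4\ge3-3/N-\rho^2\ge1$, and H\"older's inequality gives $\mu_p\ge\mu_4^{p/4}\ge\mu_4$.

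If $q\ge3$, then $\mu_p^+\ge1+y^2/4\ge y$. If $S=\Mat_2(\F_2)$, then $\mu_p^+\ge2+9y^2/64\ge y$. If $q=2$ and $n\ge3$, then $N\ge168$ and $1/4\le\rho\le3/8$, so the weighted inequality of arithmetic and geometric means gives
\[
\mu_p^+\ge\frac{25}9+\frac{y^2}{16}\ge5^{5/9}\Big(\frac{9y^2}{64}\Big)^{4/9}\ge y^{8/9}.
\]

For the second claim we keep, for each $\alpha\ne0$, only the $N$ pairs with $AB=\alpha I$. By \eqref{density} and \eqref{scalar},
\[
\mu_p(S)\ge4^{-1-p/2}q^{n^2(p/2-1)}\sum_{\alpha\ne0}t_n(|K(\alpha)|)^p.
\]
For $x\ge0$ we have $t_n(x)\ge q^{1-n}t_{n-2}(x)$. If $n$ is even, then $t_n(x)\ge q^{-n^2/4}$, and $\mu_p(S)\ge4^{-1-p/2}q^{n^2\delta}$. If $n$ is odd, then $t_n(x)\ge q^{-(n^2-1)/4}t_1(x)$. By \eqref{fields} the mean of $K(\alpha)^2$ is at least $q-1$, so $\sum_\alpha t_1(|K(\alpha)|)^p\ge q^{1-p/2}$. This gives $\mu_p(S)\ge4^{-1-p/2}q^{(n^2-1)\delta}$, and $n^2-1\ge\frac89n^2$.
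\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Keep only the pairs of characters that come from $R/J$ and are non-trivial on $S_1$. This gives
\[
\mu_p(R)\ge|J|^{2\delta}\mu_p(S_1)\prod_{i\ge2}\mu_p^+(S_i).
\]
We claim that the right side is at least $4^{-1-p/2}|R^*|^{8\delta/9}$. In case (A) this is Lemma \ref{moments}. In the other cases, Plancherel's theorem gives $\mu_2(S_1)=1-|S_1^*|/|S_1|^2\ge1/2$, so $\mu_p(S_1)\ge2^{-p/2}$. In case (B) we use
\[
\mu_p^+(S_2)\ge\tfrac14|S_2^*|^{2\delta}\ge\tfrac14\big(|S_1^*||S_2^*|\big)^\delta,
\]
together with Lemma \ref{moments} for $i\ge3$. In case (C) we use $|J|^2\ge|R^*|$. This proves the claim, and the stated bound follows since $4^{-3/4}>1/3$. The equivalence follows from Lemma \ref{boolean} and $C_R(p)\le C_R$.

By Weil's bound, $\mu_p(\F_q\times\F_q)=O_p(1+q^{p/2-2})$ for every $p\ge1$. This proves the last assertion, as well as the remark after the theorem.
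\end{proof}

\subsection{Graphs of polynomials}

\begin{proof}[Proof of Theorem \ref{poly}]
Translating $\Gamma$, we may assume that $f(0)=0$. Let $S=S_1$ be as in Section \ref{structure}. For a character $\chi$ of $S^{s+1}$, put $\nu(\chi)=\E_{x\in S^s}\chi(x,f(x))$. This is also the average over $\Gamma$ of the pullback of $\chi$. So it suffices to find $\chi\ne1$ with $|\nu(\chi)|\ge|R|^{-s/4}$. Note that $\nu(\chi)=0$ if $\chi\ne1$ is trivial on the last coordinate.

In cases (B) and (C), $S=\F_q$ with $q^2\le|R|$. Plancherel's theorem gives $\sum_{\chi\ne1}|\nu(\chi)|^2=q-1$, and at most $(q-1)q^s$ terms are non-zero. Hence some $|\nu(\chi)|$ is at least $q^{-s/2}\ge|R|^{-s/4}$.

In case (A), let $T\subset S$ be the subalgebra of matrices preserving a fixed line. Its additive index is $r=q^{n-1}\le q^{n^2/4}\le|R|^{1/4}$. The coefficients of $f$ become scalars in $S$, so $f(T^s)\subset T$. Thus $(x,f(x))$ lies in $T^{s+1}$ with probability $r^{-s}$. By orthogonality, the sum of $\nu(\chi)$ over the $r^{s+1}$ characters trivial on $T^{s+1}$ equals $r$. The non-trivial characters contribute $r-1$, and at most $(r-1)r^s$ of them have $\nu(\chi)\ne0$. Hence some $|\nu(\chi)|$ is at least $r^{-s}\ge|R|^{-s/4}$.

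For the paraboloid over $\F_q$ with $q$ odd, Gauss sums show that every non-trivial average has modulus $0$ or $q^{-s/2}$. Averages over $\F_q\times\F_q$ are products of averages over $\F_q$, and the last assertion follows.
\end{proof}

\section{Extremal rings and hyperbola graphs}

The eigenvalues of the hyperbola graph are the numbers $|R^*|\kappa(\chi,\psi)$, so Theorem \ref{formula} gives the largest modulus of a non-trivial eigenvalue for every finite ring.

\begin{proof}[Proof of Theorem \ref{graph}]
In $\F_2$, $\F_3$, $\F_4$ and $\Mat_2(\F_2)$, inversion is the restriction of an additive map: the identity in the first two cases, squaring in the third, and the adjugate in the fourth. If $R$ has one of these rings as a quotient, then $H$ lies in a proper subgroup of $R^2$. So $R$ is extremal and the graph is disconnected.

Every other finite simple ring has $\beta\le\cos(\pi/5)$. Indeed, direct evaluation gives $M_5=4\cos(\pi/5)$ and $M_7=2+4\cos(2\pi/7)<9/2$. For $q\ge8$, Weil's bound gives $m_1\le2\sqrt8/7<\cos(\pi/5)$. By \eqref{crude}, $m_2\le5/8$ for $q\ge3$, and the proof of Lemma \ref{numbers} shows that $m_n\le3/7$ for $n\ge3$. The first two assertions now follow from Theorem \ref{formula}.

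Suppose that $R$ is neither extremal nor a field. In each of the cases (A), (B), (C) we then have $|R|\ge25$, so $C_R>\sqrt5$ by Theorem \ref{sharp}. The graph is not bipartite, so the Ramanujan property would require $C_R\sqrt{|R^*|}\le2\sqrt{|R^*|-1}$, which is false. This proves the third assertion.

Every field has $C_R\le\sqrt5$, by \eqref{fields}. By the previous paragraph, any other ring with $C_R\le\sqrt5$ is extremal, so it has at most five units. If its order is odd, the formula $|R^*|=|J|\prod|S_i^*|$ leaves only $\F_3\times\F_3$, for which $C_R=2$.
\end{proof}

\end{document}
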